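\documentclass[12pt]{amsart}

\usepackage[headings]{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\usepackage{stmaryrd}
\usepackage{amsmath,amssymb,amsthm}

\title[Bounded functions and the Gross--Hopkins period map]{Bounded functions on preimages under the Gross--Hopkins period map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[theorem]{\bf Question}

\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Qpbar}{\overline{\mathbb{Q}}_p}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\frX}{\mathfrak{X}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calG}{\mathcal{G}}
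\newcommand{\calO}{\mathcal{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}

\begin{document}

\begin{abstract}
The character variety of Schneider--Teitelbaum is the preimage of a line under a product of logarithms. Over its field of definition, its bounded functions are now known to extend to the ambient polydisc. We prove a non-abelian counterpart, in which the logarithm is replaced by the Gross--Hopkins period map of height two and the line by an arbitrary algebraic subvariety. Unlike the abelian theorem, it remains true over $\Cp$. As a consequence, the corona theorem fails for smooth Stein curves over $\Cp$.
\end{abstract}

\maketitle

\section{Introduction}
Fix an extension $L\subset\Cp$ of $\Qp$ of finite degree $d$, and write $\DD$ for the open unit disc. The character variety $\frX$ of Schneider and Teitelbaum \cite{ST01} is the preimage of a line under the logarithm $\DD^d\to\mathbb{A}^d$. Although it is only a curve, its bounded functions are those of the polydisc: restriction is an isomorphism
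\begin{equation}\label{eq:abelian}
o_L\llbracket x_1,\dots,x_d\rrbracket\xrightarrow{\ \sim\ }\calO(\frX)^\circ,
\end{equation}
where $\calO(\cdot)^\circ$ denotes the functions bounded by $1$. This answers a question of Teitelbaum investigated in \cite{AB24}. It was proved by Berger, Sprang and Steingart \cite{BSS26} for $d=2$, and by Colovi\'c \cite{Col26} for all $d$. The phenomenon is arithmetic. Over $\Cp$ the character variety becomes an open disc, and the analogue of \eqref{eq:abelian} is false as soon as $d>1$.

By Serre--Tate theory, the logarithm is the period map on the deformation disc of an ordinary elliptic curve. For a supersingular elliptic curve, its place is taken by the period map of Gross and Hopkins \cite{GH94},
\[
\pi\colon\DD\to\PP^1.
\]
This is an \'etale covering with geometric monodromy $\SL_2(\Qp)$. It is defined over $\Qp$, and the unit group of the quaternion division algebra $D$ over $\Qp$ acts on its target through $\PGL_2(\mathbb{Q}_{p^2})$. For a closed subvariety $Z\subseteq(\PP^1)^m$, let $\frX_Z\subseteq\DD^m$ be its preimage under $\pi\times\dots\times\pi$.

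\begin{question}\label{question:main}
For which $Z$, and over which fields, does $\frX_Z$ have the same bounded functions as $\DD^m$?
\end{question}

There are two visible obstructions. Call a hypersurface of $(\PP^1)^m$ \emph{special} if it is given by $z_i=c$ for a constant $c$, or by $z_j=\delta z_i$ with $i\neq j$ and $\delta\in D^\times$. If $Z$ lies in a special hypersurface, then $\frX_Z$ has infinitely many geometric components. Our main result is that there is no other obstruction, even over $\Cp$.

\begin{theorem}\label{thm:main}
Let $Z\subseteq(\PP^1)^m$ be a geometrically integral closed subvariety over $L$ which lies in no special hypersurface. For every complete field $K$ with $L\subseteq K\subseteq\Cp$, restriction is an isomorphism
\[
o_K\llbracket u_1,\dots,u_m\rrbracket\xrightarrow{\ \sim\ }\calO(\frX_{Z,K})^\circ.
\]
\end{theorem}

Since $D^\times/\Qp^\times$ is compact, the theorem applies for instance to the image of $z\mapsto(z,pz,\dots,p^{m-1}z)$. In that case $\frX_Z$ is a smooth curve.

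We outline the proof when $Z$ is a curve. The proofs of \eqref{eq:abelian} use the discreteness of the valuation of $L$: through graded rings in \cite{BSS26}, and through Tate's estimates for traces in \cite{Col26}. Neither tool is available over $\Cp$, and $\frX_Z$ is not a group. We use instead the correspondence of $p$-isogenies in one coordinate $u_i$, which gives a cover of $\frX_Z$ of degree $p+1$. A bounded function on this cover has a supremum norm, and also a norm defined by its $p+1$ coefficients. If these two norms agree, a short descent argument splits off the variable $u_i$, and we conclude by induction. The two norms nearly agree at points where $u_i$ is much closer to the boundary than all other coordinates, because there $\frX_Z$ contains the graph of a map defined on a disc of radius close to $1$. The main step is to find an index $i$ for which such points detect the supremum of every bounded function. We deduce this from a Liouville theorem for harmonic functions on $\frX_Z$, which rests on the size of the monodromy.

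Theorem \ref{thm:main} determines the bounded functions for special $Z$ as well. Write $Z^{\mathrm{sp}}$ for the intersection of all special hypersurfaces containing $Z$. In \S\ref{sec:general} we prove the following statement of Ax--Lindemann type.

\begin{theorem}\label{thm:special}
Let $Z\subseteq(\PP^1)^m$ be any integral closed subvariety over $\Qpbar$. Over $\Cp$, the restriction map $\calO(\frX_{Z^{\mathrm{sp}}})^\circ\to\calO(\frX_Z)^\circ$ is an isomorphism.
\end{theorem}

A second application concerns the corona problem. Van der Put \cite{vdP74} proved the corona theorem for the non-archimedean open disc. In \S\ref{sec:corona} we show that it does not extend to curves, just as Cole showed for Riemann surfaces (see \cite{Gam78}).

\begin{theorem}\label{thm:corona}
There is a smooth connected Stein curve over $\Cp$ carrying bounded functions $g_1,g_2$ such that $\max(|g_1|,|g_2|)$ is bounded away from $0$, but $g_1h_1+g_2h_2=1$ has no bounded solution $h_1,h_2$.
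\end{theorem}

Several ingredients have precedents. The comparison of two norms is the theme of \cite{BSS26}. The reduction to the integrality of a trace-like operator appears in \cite{AB24}, and \cite{Col26} tests such an integrality on a subset detecting the supremum norm. Our Liouville theorem adapts a classical argument of Choquet--Deny type, see \cite{LS84}. Over $\mathbb{C}$, L\'arusson \cite{Lar00} studied the extension of functions from preimages of curves in covering spaces, with an application to the corona problem.

Theorem \ref{thm:main} is a counterpart of \eqref{eq:abelian} and does not contain it. It is also limited to height two. We discuss this in \S\ref{sec:remarks}.

\section{Notation and Preliminaries}\label{sec:notation}
Unless we say otherwise, analytic spaces are Berkovich spaces over $\Cp$, and $|p|=1/p$. We write $B(a,r)$ for a closed disc. On $\PP^1$, radii refer to the chordal metric. Put $W=W(\overline{\mathbb{F}}_p)$.

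Let $\mathbb{X}$ be the Honda formal group of height two over $\overline{\mathbb{F}}_p$, so that $\operatorname{End}(\mathbb{X})=o_D$. Let $\calM$ be the generic fibre of its Rapoport--Zink space, taken modulo $p^{\mathbb{Z}}$. It is the disjoint union of two open discs $\DD$ and $\DD'$, with coordinates $u$ and $u'$, which are exchanged by a uniformizer of $D$. We use two known facts.

The first is due to Gross--Hopkins \cite{GH94} and de Jong \cite[\S7]{dJ95}. The period map $\pi\colon\calM\to\PP^1$ is \'etale and $D^\times$-equivariant. The rational Tate module descends to a $\Qp$-local system $\VV$ of rank two on $\PP^1$ over $W[1/p]$, with determinant $\Qp(1)$. It has a lattice locally on $\PP^1$, and $\calM$ is the space of homothety classes of lattices in $\VV$. Thus a geometric fibre of $\pi$ is the set of vertices of the Bruhat--Tits tree, and $\DD$ and $\DD'$ contain the vertices of the two parities. Adjacent vertices are called \emph{neighbours}.

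The second is the Kronecker congruence \cite[6.6.1 and 13.4.6]{KM85}. The pairs of neighbours form a curve $\calN\subset\DD\times\DD'$, which is cut out by
\begin{equation}\label{eq:kronecker}
\Phi(u,u')=(u'-u^p)(u-u'^p)-p\,\varepsilon(u,u'),\qquad \varepsilon\in W\llbracket u,u'\rrbracket^\times.
\end{equation}
Here $\varepsilon$ is a unit because $S=W\llbracket u,u'\rrbracket/(\Phi)$ is regular. The ring $S$ is free over $W\llbracket u\rrbracket$ with basis $1,u',\dots,u'^p$, and it is \'etale over it after inverting $p$. The same holds with $u$ and $u'$ exchanged, and everything below is symmetric in the two discs.

For a geometric point $a$ of $\calM$, let $|a|$ be the absolute value of its coordinate. We define its \emph{depth} by
\[
n(a):=\min\{n\geq0:|a|^{p^n}\leq|p|^{1/(p+1)}\}.
\]
Let $\calM^+$ be the locus of positive depth. For $a\in\calM^+$ put $\lambda(a):=|p|/|a|^2$, so that $p^{-1}<\lambda(a)<p^{-1/3}$. The next lemma describes the quotient by the canonical subgroup of Lubin and Katz.

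\begin{lemma}\label{lem:frobenius}
There is a finite \'etale map $\varphi$ of degree $p$ from $\calM^+$ onto $\{|a|>|p|^{p/(p+1)}\}$ such that $\varphi(a)$ is a neighbour of $a$ and $|\varphi(a)|=|a|^p$. For $|\tau|<|a|$ we have
\begin{equation}\label{eq:expansion}
\varphi(a+\tau)-\varphi(a)=\tau^p+\frac{p}{a^2}\,\tau\,\theta_a(\tau),
\end{equation}
where $\theta_a$ is analytic and $|\theta_a|=1$. In particular $|\varphi'(a)|=\lambda(a)$.
\end{lemma}
\begin{proof}
If $|u|>|p|^{1/(p+1)}$, the map $u'\mapsto u^p+p\varepsilon(u,u')/(u-u'^p)$ is a contraction of the disc $|u'|\leq|u|^p$. Its fixed point is analytic in $u$ and has the form
\[
\varphi(u)=u^p+p\,\varepsilon(0,0)/u+p\beta(u),\qquad|\beta|\leq1.
\]
The term $u^p$ dominates, so $\varphi$ is a finite map of annuli of degree $p$. Expanding at $a$ gives \eqref{eq:expansion} with $\theta_a(\tau)=-\varepsilon(0,0)\,a/(a+\tau)+a^2\gamma(\tau)$ and $|\gamma|\leq1/|a|$.
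\end{proof}

\begin{lemma}\label{lem:depth}\leavevmode
\begin{enumerate}
\item The neighbours of a point of depth $n\geq1$ have depth $n\pm1$.
\item From any point $a$, some walk of $k$ steps in the tree ends at depth $\geq n(a)+k-1$.
\item An element of $o_{\Cp}\llbracket u_1,\dots,u_m\rrbracket$ which vanishes on the fibre of $\DD^m$ over one point of $(\PP^1)^m(\Cp)$ is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $\varphi$ lowers the depth by one. The neighbours of $a\in\calM^+$ are $\varphi(a)$ and the $p$ points of $\varphi^{-1}(a)$, which gives (1).

If $|a|>|p|^{p/(p+1)}$, we get (2) by taking preimages under $\varphi$. Otherwise $n(a)=0$, and by \eqref{eq:kronecker} the product of the $p+1$ neighbours of $a$ has absolute value $|p|$. One of them has absolute value $\geq|p|^{1/(p+1)}$, and we continue from there.

For (3), arguing one variable at a time, we may assume $m=1$. The fibre contains a point $a$ of positive depth. For every $k$ it then contains $p^{2k}$ points of valuation $v(a)/p^{2k}$. But the valuations of the non-zero roots of a non-zero bounded power series have a finite sum.
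\end{proof}

The depth measures how strongly $\pi$ contracts.

\begin{lemma}\label{lem:distortion}\leavevmode
\begin{enumerate}
\item There are $r_0,c_0>0$ such that, for all $a\in\calM(\Cp)$, the map $\pi$ sends $B(a,r_0)$ isomorphically onto a disc of radius between $c_0^{-1}p^{-n(a)}$ and $c_0p^{-n(a)}$.
\item For each $r<1$ there is $c(r)$ such that $\pi(B(a,r))\subseteq B(\pi(a),c(r)p^{-n(a)})$ whenever $n(a)$ is large enough.
\end{enumerate}
\end{lemma}
\begin{proof}
The locus of depth $0$ is an affinoid on which $\pi$ is \'etale. So there is $r_0\leq p^{-2}$ such that $\pi$ maps each disc of radius $\leq r_0$ in it isomorphically onto a disc, and scales the radius by a factor bounded above and below. Let $n=n(a)\geq1$. By \eqref{eq:expansion}, $\varphi$ maps $B(a,r)$ isomorphically onto $B(\varphi(a),\lambda(a)r)$ for $r\leq p^{-2}$. Since $|a|^{p^{n-1}}>|p|^{1/(p+1)}$, we have
\[
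p^{-n}\leq\prod_{k=0}^{n-1}\lambda(\varphi^k(a))=p^{-n}|a|^{-2(1+p+\dots+p^{n-1})}\leq p^{2-n}.
\]
Now (1) follows from $\pi=\pi\circ\varphi^n$.

For (2), choose $k$ with $\max(r^{p-1},p^{-1/3})^k\leq r_0$. If $n(a)\geq k$ and $|a|^{p^k}>r$, then \eqref{eq:expansion} gives $\varphi^k(B(a,r))\subseteq B(\varphi^k(a),r_0)$. We apply (1) to the last disc.
\end{proof}

Finally, we compare the two norms of the introduction over a large disc.

\begin{lemma}\label{lem:norms}
Let $a\in\DD(\Cp)$ and $r\in p^{\mathbb{Q}}$ satisfy $|p|^{1/(p+1)}<r<|a|$. Let $g_0,\dots,g_p$ be functions on $B(a,r)$ such that $\sum_kg_k(u)u'^k$ is bounded by $1$ on the part of $\calN$ over $B(a,r)$. Then $|g_k|\leq r^{-2}$ for all $k$.
\end{lemma}
\begin{proof}
Let $Q(T)$ be the monic polynomial of degree $p$ over $\calO(B(a,r))^\circ$ whose roots are the points of $\varphi^{-1}(u)$. Choose $b$ with $\varphi(b)=a$, and write
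\[
\sum_{k=0}^pg_kT^k=g_pQ(T)+\sum_{k=0}^{p-1}e_k(T-b)^k,\qquad e_k\in\calO(B(a,r)).
\]
First evaluate at $T=u'=b+\tau$ and $u=\varphi(u')$, for $|\tau|\leq r^{1/p}$. The first summand vanishes. Since $\lambda(b)r^{1/p}<r$, formula \eqref{eq:expansion} shows that $u-a$ and $\tau^p$ have the same principal symbol for the Gauss norm of this disc. The symbol of $e_k(u)$ is therefore a polynomial in that of $\tau^p$, and the symbols of the terms $e_k(u)\tau^k$ cannot cancel. Hence $|e_k|\leq r^{-k/p}\leq r^{-1}$.

Next evaluate at $T=u'=\varphi(u)$. The roots of $Q$ have absolute value $|a|^{1/p}>|\varphi(u)|$, so $|Q(\varphi(u))|=|a|>r$. This gives $|g_p|\leq r^{-2}$, and the lemma follows.
\end{proof}

\section{Monodromy}\label{sec:monodromy}
In \S\S\ref{sec:monodromy}--\ref{sec:curves}, $Z$ is a smooth connected projective curve over $\Qpbar$, with maps $f_1,\dots,f_m\colon Z\to\PP^1$ over $\Qpbar$ such that
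\begin{equation}\label{eq:nonspecial}
\text{no $f_i$ is constant, and $f_j\neq\delta\circ f_i$ for all $i\neq j$ and $\delta\in D^\times$.}
\end{equation}
We also write $Z$ for the associated analytic curve over $\Cp$, and we put
\[
X:=Z\times_{(\PP^1)^m}\DD^m.
\]
This curve is \'etale over $Z$ and finite over $\DD^m$, so it is smooth and Stein.

\begin{proposition}\label{prop:local}
Let $z\in Z$ be a point of type $2$, and let $V_j$ be the stalk of $f_j^*\VV$ at a geometric point over $z$. The absolute Galois group of $\mathcal{H}(z)$ has open image in $\prod_j\SL(V_j)$.
\end{proposition}
\begin{proof}
Choose a finite extension $\breve L$ of $W[1/p]$ over which $Z$ and the $f_j$ are defined, and let $F$ be the closure of $\breve L(Z)$ in $\mathcal{H}(z)$. As $z$ has type $2$, the field $F$ is discretely valued, and $\mathcal{H}(z)$ is the completion of $F\Qpbar$. Let $\mathfrak{g}$ and $\mathfrak{h}$ be the Lie algebras of the images of the absolute Galois groups of $F$ and $\mathcal{H}(z)$. Then $\mathfrak{h}\subseteq\prod_j\mathfrak{sl}(V_j)$ is an ideal of $\mathfrak{g}$. Replacing $F$ by a finite extension does not change $\mathfrak{g}$. So we may assume that $V_j$ is the rational Tate module of a deformation $\calG_j$ of $\mathbb{X}$ over $o_F$, with period $f_j\in\PP^1(F)$.

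Suppose that $\alpha\colon V_i\to V_j$ is non-zero and commutes with $\mathfrak{g}$. By Tate's theorem \cite[Theorem 4]{Tat67}, the Tate module is fully faithful over any discrete valuation ring of generic characteristic $0$. So after a finite extension of $F$, a non-zero multiple of $\alpha$ comes from a map $\calG_i\to\calG_j$. Reduction is injective on such maps, and it produces $\delta\in D^\times$ with $f_j=\delta\circ f_i$. By \eqref{eq:nonspecial} we get $i=j$ and $\delta\in\Qp$. Thus
\begin{equation}\label{eq:hom}
\operatorname{End}_{\mathfrak{g}}(V_j)=\Qp,\qquad\operatorname{Hom}_{\mathfrak{g}}(V_i,V_j)=0\quad\text{for }i\neq j.
\end{equation}
A $\mathfrak{g}$-stable line in $V_j$ would give a compatible system of points of order $p^n$ on $\calG_j$, of degree $O(p^n)$ over $F$. This is impossible, since $\mathbb{X}$ has height two and so the valuations of these points are $O(p^{-2n})$. Hence $V_j$ is absolutely irreducible, and the image of $\mathfrak{g}$ in $\mathfrak{gl}(V_j)$ contains $\mathfrak{sl}(V_j)$. The image of the ideal $\mathfrak{h}$ is therefore $0$ or $\mathfrak{sl}(V_j)$.

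Assume that it is $0$. Then the points of $\calM$ over $f_j(z)$ have bounded degree over $f_j(z)$. By Lemmas \ref{lem:frobenius} and \ref{lem:depth}, there are such points $y_0,y_1,\dots$ with $\varphi(y_{k+1})=y_k$. Each $y_k$ is the Gauss point of a disc of some radius $r_k\in(0,1)$. For large $k$, the map $\varphi$ has local degree one at $y_{k+1}$, so that
\[
r_k=|\varphi'(y_{k+1})|\,r_{k+1}\leq p^{-1/3}r_{k+1}.
\]
This forces $r_k\to\infty$, which is absurd. So $\mathfrak{h}$ surjects onto each $\mathfrak{sl}(V_j)$.

If $\mathfrak{h}$ is not the full product, Goursat's lemma gives $i\neq j$ such that its image in $\mathfrak{sl}(V_i)\times\mathfrak{sl}(V_j)$ is the graph of an isomorphism. This isomorphism is conjugation by some $\alpha\colon V_i\to V_j$. An element $(g_1,\dots,g_m)$ of $\mathfrak{g}$ normalizes the graph, so $g_j-\alpha g_i\alpha^{-1}$ is a scalar. Its trace is zero because $\det V_i=\det V_j$. Hence $\alpha$ commutes with $\mathfrak{g}$, which contradicts \eqref{eq:hom}.
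\end{proof}

Fix an open disc $\Delta\subset Z$ which every $f_j$ maps isomorphically onto a disc of radius $<1$. Fix also a geometric point $\xi$ over a point of type $2$ of $\Delta$. Let $V_j$ now denote the stalks at $\xi$, and put $G:=\prod_j\SL(V_j)$. The fibre $\Omega$ of $X$ over $\xi$ is the set of $m$-tuples of even vertices in the $m$ trees, and $G$ acts transitively on it.

Call a connected open subset $U\subseteq Z$ \emph{small} if every $f_j^*\VV$ has a lattice on $U$. The small opens cover $Z$. Over a small open, $X$ is a disjoint union of finite \'etale covers. A \emph{short path} is a path in the profinite \'etale fundamental groupoid of a small open, joining two geometric points of type $2$. A short path induces an isomorphism between the stalks of $f_j^*\VV$ at its ends.

\begin{corollary}\label{cor:global}
Every element of $G$ is induced by a finite chain of short paths from $\xi$ to $\xi$.
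\end{corollary}
\begin{proof}
These elements form a subgroup $\Gamma$ of $G$, which is open by Proposition \ref{prop:local}. Suppose that its image in $\SL(V_j)$ is compact. Then it fixes a vertex. Transporting this vertex along chains gives compatible lifts of $f_j$ to $\calM$ over all small opens. As $Z$ is proper, the resulting map $Z\to\calM$ is constant, contrary to \eqref{eq:nonspecial}. By a theorem of Tits \cite{Pra82}, every proper open subgroup of $\SL_2(\Qp)$ is compact. So $\Gamma$ surjects onto $\SL(V_j)$. The intersection $\Gamma\cap\SL(V_j)$ is then open and normal in $\SL(V_j)$, hence equal to it.
\end{proof}

\section{The boundary}\label{sec:boundary}
We use potential theory on smooth Berkovich curves \cite[Chapters 2 and 3]{Thu05}. All real-valued functions in this section are bounded and piecewise affine: locally, they factor through the retraction onto a finite metric graph and are affine on its edges. Such a function is \emph{superharmonic} if the sum of its outgoing slopes is $\leq0$ at every point, and \emph{harmonic} if this sum is $0$. We need the following standard facts.
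\begin{enumerate}
\item[(a)] If $g$ is a bounded analytic function and $c\in\mathbb{R}$, then $\min(c,-\log|g|)$ is superharmonic.
\item[(b)] Pullback along a finite \'etale map, and summation over its geometric fibres, preserve superharmonic functions.
\item[(c)] On an affinoid domain, a superharmonic function attains its minimum on the Shilov boundary, and the Dirichlet problem is solvable. A bounded decreasing sequence of harmonic functions has a harmonic limit.
\item[(d)] (Harnack's inequality.) For points $y,y'$ of type $2$ on a connected curve, there is $c$ such that $w(y')\leq c\,w(y)$ for all superharmonic $w\geq0$.
\end{enumerate}

The monodromy makes Harnack's inequality uniform on $X$. Fix $o\in\Omega$, with stabilizer $G_0\subset G$. For $x\in\Omega$, let $d_j(x)$ be the distance from $o$ to $x$ in the $j$-th tree.

\begin{lemma}\label{lem:harnack}
There is a constant $c_1\geq1$ such that every superharmonic function $w\geq0$ on $X$ has the following properties.
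\begin{enumerate}
\item If $x,x'\in\Omega$ and $|d_j(x)-d_j(x')|\leq2$ for all $j$, then $w(x')\leq c_1w(x)$.
\item If $\inf_Xw=0$, then $\inf_\Omega w=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\gamma$ be a short path from $z$ to $z'$ in a small open $U$. We claim that $w(\gamma x)\leq c_\gamma w(x)$ for all $x$ in the geometric fibre of $X$ over $z$, with $c_\gamma$ independent of $w$ and $x$.

\textit{Proof of the claim.} Let $H$ be the monodromy group of $\bigoplus_jf_j^*\VV$ on $U$, which is compact. By Proposition \ref{prop:local}, $H$ has an open normal subgroup $N$ contained in the local Galois images at $z$ and at $z'$. Let $U_N\to U$ be the connected Galois cover with group $H/N$. The points $x$ and $\gamma x$ lie in the same connected component $U'$ of $X\times_ZU$. Choose a component $U''$ of $U'\times_UU_N$. It surjects onto $U'$, and each geometric fibre of $U''\to U_N$ is a single $N$-orbit. At a point of $U_N$ over $z$ or $z'$, the local Galois image is all of $N$, so exactly one point of $U''$ lies above it. Now average $w$ over the fibres of $U''\to U_N$. By (b) we get a non-negative superharmonic function on $U_N$. It takes the value $w(x)$ at a point over $z$, and the value $w(\gamma x)$ at a point over $z'$. The curve $U_N$ does not depend on $x$, and it has finitely many points over $z$ and $z'$. So the claim follows from (d).

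By Corollary \ref{cor:global}, each $\gamma\in G$ now has a constant $c_\gamma$ with $w(\gamma x)\leq c_\gamma w(x)$ on $\Omega$. The function $w|_\Omega$ is invariant under the local Galois image at $\xi$, which is open. So $c_\gamma$ can be chosen uniformly on compact subsets of $G$. The orbits of $G_0$ are the products of spheres centred at $o$. Hence in (1) we have $x'=\gamma x$ for some $\gamma$ in the compact set $G_0\{1,t,t^{-1}\}^mG_0$, where $t=\operatorname{diag}(p,p^{-1})$ in bases adapted to $o$. This proves (1).

For (2), cover $Z$ by finitely many strictly affinoid domains, each contained in a small open. By (c), $w$ has infimum $0$ on the fibre over one of their finitely many Shilov points. Join this point to $\xi$ by a chain of short paths and apply the claim.
\end{proof}

\begin{proposition}\label{prop:liouville}
Every bounded harmonic function on $X$ is constant.
\end{proposition}
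\begin{proof}
Let $T_j$ be the operator which averages a function on $X$ over the $(p+1)^2$ walks of two steps in the $j$-th tree. It is built from the two finite \'etale projections of $\calN$, so it preserves harmonic functions by (b).

Let $h$ be harmonic, and put $g=T_jh-h$ and $M=\sup_Xg$. By Lemma \ref{lem:harnack}(2), for any $\eta>0$ there is $x\in\Omega$ with $M-g(x)\leq\eta$. Lemma \ref{lem:harnack}(1) gives $M-T_j^lg(x)\leq c_1^l\eta$ for all $l$. Thus
\[
2\sup|h|\geq T_j^kh(x)-h(x)=\sum_{l=0}^{k-1}T_j^lg(x)\geq kM-kc_1^k\eta.
\]
Letting $\eta\to0$ and then $k\to\infty$, we find $M\leq0$. The same applies to $-h$, so $T_jh=h$ for all $j$.

Averaging over a sphere of even radius in the $j$-th tree is a polynomial in $T_j$ whose value at $1$ is $1$. Hence $h(o)$ is the mean of $h$ over $G_0x$, for every $x\in\Omega$. Normalize $h$ by $\inf_Xh=0$. Lemma \ref{lem:harnack} gives $h(o)\leq c_1\inf_\Omega h=0$, and then $h=0$ on $\Omega$. Applying Lemma \ref{lem:harnack}(2) to $\sup h-h$, we get $\sup h=0$.
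\end{proof}

\begin{corollary}\label{cor:sum}
If $w$ and $w'$ are superharmonic on $X$ with infimum $0$, then $w+w'$ has infimum $0$.
\end{corollary}
\begin{proof}
Let $\eta=\inf(w+w')$. Exhaust $X$ by affinoids $X_k$, and let $h_k$ solve the Dirichlet problem on $X_k$ with the boundary values of $w$. By (c), we have $\eta-w'\leq h_k\leq w$, and the $h_k$ decrease to a bounded harmonic function $h$. It is constant, so $\eta\leq h\leq0$.
\end{proof}

For a point $x$ of $X$ we define the \emph{lead} of the $i$-th coordinate by
\[
\ell_i(x):=n(u_i(x))-\max_{j\neq i}n(u_j(x)),
\]
where the maximum is $0$ if $m=1$. Once $i$ is chosen, we write $X'$ and $\widetilde X$ for the curves obtained from $X$ on replacing the $i$-th factor $\DD$ by $\DD'$ and by $\calN$. Thus $\widetilde X$ is finite \'etale of degree $p+1$ over both $X$ and $X'$. The curve $X'$ has the same form as $X$, with $f_i$ composed with an element of $D^\times$. So the results above apply to it, and we define $\ell_i$ on $X'$ by the same formula.

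\begin{proposition}\label{prop:boundary}
There is an index $i$ with the following property. If $g$ is a bounded analytic function on $X$ or on $X'$, and $k\geq0$, then $\sup|g|$ is the supremum of $|g(x)|$ over the $\Cp$-points $x$ which lie above $\Delta$ and satisfy $\ell_i(x)\geq k$.
\end{proposition}
\begin{proof}
We first show that there is an $i$ such that
\begin{equation}\label{eq:lead}
\inf\{w(x):x\in\Omega,\ \ell_i(x)\geq k\}=0
\end{equation}
for all $k$ and all superharmonic $w$ on $X$ with infimum $0$. If not, there are such functions $w_1,\dots,w_m$, an odd integer $k\geq1$ and $\eta>0$, with $w_i\geq\eta$ on $\Omega\cap\{\ell_i\geq k\}$ for every $i$. Put $w=\sum_iw_i$. By Corollary \ref{cor:sum} and Lemma \ref{lem:harnack}(2), there is $x\in\Omega$ with $w(x)<\eta c_1^{-k}$. Choose $i$ for which $u_i(x)$ has maximal depth. By Lemma \ref{lem:depth}(2), a walk of $k+1$ steps in the $i$-th tree leads to a point $x'\in\Omega$ with $\ell_i(x')\geq k$. But $w_i(x')\leq w(x')<\eta$ by Lemma \ref{lem:harnack}(1), a contradiction.

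The analogue of \eqref{eq:lead} holds on $X'$ with the same $i$. Indeed, let $w'$ be superharmonic on $X'$ with infimum $0$, and let $w(x)$ be the sum of $w'$ over the $p+1$ neighbours of $x\in X$. Then $w$ is superharmonic, and it has infimum $0$ by Lemma \ref{lem:harnack} for $X'$. We apply \eqref{eq:lead} to $w$ and use Lemma \ref{lem:depth}(1).

Finally, for $g\neq0$ take $w=\min(1,\log\sup|g|-\log|g|)$. We obtain points over $\xi$ with arbitrarily large lead at which $|g|$ is arbitrarily close to $\sup|g|$. On a small enough neighbourhood of such a point, each depth changes by at most one. Since $\Cp$-points are dense, the proposition follows.
\end{proof}

\section{The case of curves}\label{sec:curves}
We keep the index $i$ of Proposition \ref{prop:boundary}, and write $u$ and $u'$ for the $i$-th coordinates of $X$ and $X'$. Let $Y:=Z\times_{(\PP^1)^{m-1}}\DD^{m-1}$ be the curve obtained by omitting the $i$-th factor. Put
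\[
A:=\calO(X)^\circ,\quad A':=\calO(X')^\circ,\quad\widetilde A:=\calO(\widetilde X)^\circ,\quad A_Y:=\calO(Y)^\circ.
\]
We view all of these as subrings of $\widetilde A$. Then
\begin{equation}\label{eq:intersection}
A\cap A'=A_Y.
\end{equation}
Indeed, an element of $A\cap A'$ is a function on $X\sqcup X'$ which takes equal values at neighbours. As the tree is connected, it is constant on the geometric fibres over $Y$. Locally on $Y$, it is thus the pullback of its normalized trace from any finite \'etale component.

\begin{lemma}\label{lem:free}
We have $\widetilde A=\bigoplus_{k=0}^pA\,u'^k=\bigoplus_{k=0}^pA'\,u^k$.
\end{lemma}
\begin{proof}
The two equalities have the same proof, and we treat the first. Write $g\in\widetilde A$ as $\sum_kg_ku'^k$ with $g_k\in\calO(X)$. Since $S[1/p]$ is \'etale over $W\llbracket u\rrbracket[1/p]$, each $g_k$ is the trace of $g$ times a fixed element of $S[1/p]$. So $g_k$ is bounded. We must show that it is bounded by $1$.

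Fix $r\in p^{\mathbb{Q}}$ with $|p|^{1/(p+1)}<r<1$. Let $x=(z,a_1,\dots,a_m)\in X(\Cp)$, with $z\in\Delta$ and with $\ell_i(x)$ large in terms of $r$. Then $|a_i|>r$. By Lemma \ref{lem:distortion}(2), $\pi$ maps $B(a_i,r)$ into a disc of radius $c(r)p^{-n(a_i)}$ about $f_i(z)$, and this disc lies in $f_i(\Delta)$. For $j\neq i$, the map $f_j\circ(f_i|_\Delta)^{-1}$ multiplies distances by a fixed constant. As the lead is large, it sends this disc into $B(f_j(z),c_0^{-1}p^{-n(a_j)})$. By Lemma \ref{lem:distortion}(1), $\pi$ has a section through $a_j$ on the latter disc. Composing these maps for all $j$, we obtain
\[
\sigma\colon B(a_i,r)\to X\qquad\text{with}\qquad u\circ\sigma=\mathrm{id},\quad\sigma(a_i)=x.
\]
Lemma \ref{lem:norms} applies to the functions $g_k\circ\sigma$ and gives $|g_k(x)|\leq r^{-2}$. By Proposition \ref{prop:boundary}, $\sup|g_k|\leq r^{-2}$. Now let $r\to1$.
\end{proof}

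\begin{lemma}\label{lem:descent}
We have $A=A_Y+pA+uA$.
\end{lemma}
\begin{proof}
Let $\mathfrak{n}=(u,u')\subset\widetilde A$. Lemma \ref{lem:free} gives $\widetilde A=A+\mathfrak{n}=A'+\mathfrak{n}$. Let $I_k\subset A$ be the ideal generated by the $p^su^l$ with $2s+l=k$, and define $I'_k\subset A'$ in the same way with $u'$. By \eqref{eq:kronecker}, we have $p\in\mathfrak{n}^2$ and $uu'\equiv p\varepsilon\bmod\mathfrak{n}^3$. So modulo $\mathfrak{n}^{k+1}$, each monomial of degree $k$ in $u$ and $u'$ is a unit multiple of some $p^su^l$ or $p^su'^l$ with $2s+l=k$. It follows that
\[
\mathfrak{n}^k\subseteq I_k+I'_k+\mathfrak{n}^{k+1}\qquad\text{for all }k\geq1.
\]
Given $g\in A$, choose $g'\in A'$ with $g-g'\in\mathfrak{n}$. Applying this inclusion repeatedly, we find $g_k\in I_k$ and $g'_k\in I'_k$ with
\[
g-g'\equiv\sum_{k=1}^{n}(g_k-g'_k)\bmod\mathfrak{n}^{n+1}\qquad\text{for all }n.
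\]
On any affinoid, $|u|$ and $|u'|$ are bounded by a constant less than $1$. So the remainders tend to $0$ uniformly on affinoids, and the series $\sum g_k$ and $\sum g'_k$ converge in the same sense to elements of $A$ and $A'$. Factoring $p$ or $u$ out of each generator of $I_k$ shows moreover that $\sum g_k\in pA+uA$. The element $g-\sum g_k=g'-\sum g'_k$ lies in $A_Y$ by \eqref{eq:intersection}.
\end{proof}

\begin{theorem}\label{thm:curves}
Under the hypothesis \eqref{eq:nonspecial}, the map $o_{\Cp}\llbracket u_1,\dots,u_m\rrbracket\to\calO(X)^\circ$ is an isomorphism.
\end{theorem}
\begin{proof}
It is injective by Lemma \ref{lem:depth}(3). We prove surjectivity by induction on $m$. For $m=0$ it holds because $Z$ is proper and connected. Let $m\geq1$ and $g\in A$. Iterating Lemma \ref{lem:descent}, we can write
\[
g=\sum_{s,l\geq0}b_{s,l}\,p^su^l,\qquad b_{s,l}\in A_Y.
\]
Each $b_l:=\sum_sb_{s,l}p^s$ lies in $A_Y$. By induction, it is a power series over $o_{\Cp}$ in the $u_j$ with $j\neq i$. Hence $g=\sum_lb_lu_i^l$ is a power series over $o_{\Cp}$ in $u_1,\dots,u_m$.
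\end{proof}

\section{The general case}\label{sec:general}
We return to a subvariety $Z\subseteq(\PP^1)^m$ of any dimension.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Injectivity follows from Lemma \ref{lem:depth}(3). For surjectivity, assume first that $K=\Cp$.

The special hypersurfaces are zero loci of sections of finitely many line bundles, whose spaces of sections are finite-dimensional. So there is a finite set $\Sigma\subset Z(\Qpbar)$ which lies in no special hypersurface. Any finite set of points on an irreducible variety of positive dimension lies on an irreducible curve \cite[Corollary 1.9]{CP16}. For $z\in Z(\Qpbar)$, choose an integral closed curve $Z_z\subseteq Z$ over $\Qpbar$ through $\Sigma\cup\{z\}$. Its normalization satisfies \eqref{eq:nonspecial}.

Let $g\in\calO(\frX_Z)^\circ$. By Theorem \ref{thm:curves}, $g$ agrees over $Z_z$ with some $F_z\in o_{\Cp}\llbracket u_1,\dots,u_m\rrbracket$. All the $F_z$ agree on the fibre over a point of $\Sigma$, so by Lemma \ref{lem:depth}(3) they are equal to a single series $F$. Thus $g=F$ at every point above $Z(\Qpbar)$. These points are dense and $\frX_Z$ is reduced, so $g=F$.

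If $g$ is defined over a complete subfield $K$, the uniqueness of $F$ shows that $F$ is fixed by all continuous automorphisms of $\Cp$ over $K$. Its coefficients then lie in $o_K$ by the Ax--Sen--Tate theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:special}]
Among the coordinates which are not constant on $Z$, call $z_i$ and $z_j$ equivalent if $z_j=\delta z_i$ on $Z$ for some $\delta\in D^\times$. Let $I$ be a set of representatives. The projection $Z^{\mathrm{sp}}\to(\PP^1)^I$ is an isomorphism, and it identifies $Z$ with a subvariety $Z_I$ lying in no special hypersurface. We have
\[
\frX_Z=\frX_{Z^{\mathrm{sp}}}\times_{\DD^I}\frX_{Z_I}.
\]

The space $\DD\times_{\PP^1}\calM$ is the disjoint union, over $n\geq0$, of the covers of $\DD$ which classify cyclic subgroups of order $p^n$. Each of these comes from a finite \'etale algebra over $W\llbracket u\rrbracket[1/p]$. By $D^\times$-equivariance, $\frX_{Z^{\mathrm{sp}}}$ is therefore a disjoint union of covers of $\DD^I$ attached to finite \'etale algebras $E$ over $\Lambda:=o_{\Cp}\llbracket u_i:i\in I\rrbracket[1/p]$. It is enough to treat one such cover.

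By Theorem \ref{thm:main}, $\Lambda$ is the ring of bounded functions on both $\DD^I$ and $\frX_{Z_I}$, with the same norm. The trace pairing of $E/\Lambda$ is perfect, so $E$ is the ring of bounded functions on the cover of either space. In both cases, an element of $E$ is bounded by $1$ exactly when the coefficients of its characteristic polynomial over $\Lambda$ are. So the two unit balls coincide.
\end{proof}

\section{The corona problem}\label{sec:corona}

\begin{proof}[Proof of Theorem \ref{thm:corona}]
Let $Z\subset(\PP^1)^2$ be the curve $z_2=pz_1$. Then $\frX_Z$ is smooth and closed in $\DD^2$, hence Stein. By Theorem \ref{thm:main}, its ring of bounded functions is $o_{\Cp}\llbracket u_1,u_2\rrbracket[1/p]$. This ring has no non-trivial idempotents, so $\frX_Z$ is connected.

Choose $(a_1,a_2)\in\DD^2(\Cp)$ outside $\frX_Z$, and put $g_j=u_j-a_j$. A small polydisc about $(a_1,a_2)$ misses $\frX_Z$, so $\max(|g_1|,|g_2|)$ is bounded away from $0$ on $\frX_Z$. An identity $g_1h_1+g_2h_2=1$ with bounded $h_1,h_2$ would hold in the power series ring. Evaluating it at $(a_1,a_2)$ gives $0=1$.
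\end{proof}

\section{Concluding remarks}\label{sec:remarks}
The proof indicates why the two period maps behave differently over $\Cp$. Here the base curve is proper, and its monodromy lets us move one coordinate towards the boundary while the others stay fixed, at a bounded cost per step. The character variety lies over an affine line, and on it the logarithms of all coordinates grow at the same rate.

The assumption that $Z$ is defined over $\Qpbar$ is needed only in Proposition \ref{prop:local}, where it gives access to a discretely valued field. Theorem \ref{thm:curves} holds, with the same proof, for any curve and non-constant maps over $\Cp$ which satisfy the conclusion of that proposition.

We have not settled Question \ref{question:main} for the period map $\DD^{h-1}\to\PP^{h-1}$ of height $h\geq3$. Lemma \ref{lem:free} uses local sections of the projection from $X$ to one deformation space, and a curve has no such sections when that space has dimension greater than one. Unlike a product of discs of height two, the deformation space in height $h$ does not come with isogeny correspondences acting on one coordinate at a time.

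\section{AI usage}
This article, including its proofs, was produced by an AI system. It has not been refereed.

\end{document}
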